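# A Few Good Neighbors: Optimal-Size Graphs for Greedy Nearest-Neighbor Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a set $P$ of $n$ points in $\mathbb{R}^d$ and $\varepsilon\in(0,1)$, we construct a directed graph with $O(n)$ edges, independently of $\varepsilon$, in which a greedy walk from a fixed vertex answers $(1+\varepsilon)$-ANN queries in $O(\log n+\varepsilon^{-(d-1)/2})$ time. This improves the $O(n/\varepsilon^d)$ edges and $O(\varepsilon^{-d}\log\Psi)$ time of Har-Peled, Raichel and Robson, where $\Psi$ is the spread of $P$. If the walk must succeed from *every* start vertex, we show that $\Theta(n/\varepsilon^{d/2-1})$ edges are necessary and sufficient for $d\ge5$. With this many edges, standard greedy routing reaches an answer in $O(\varepsilon^{-(d-1)/2}\log^4 n)$ time.

## 1. Introduction

A point $p\in P$ is a $(1+\varepsilon)$-*approximate nearest neighbor* (ANN) of a query $q$ if $\|q-p\|\le(1+\varepsilon)\operatorname{dist}(q,P)$. A popular way to find one is to build a graph on $P$ and walk along its edges toward $q$. We study how many edges this requires, and how long the walk takes.

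**NN graphs.** The first guarantees are due to Arya and Mount [AM93] and Clarkson [Cla94]. Indyk and Xu [IX23] later analyzed a variant of DiskANN. Har-Peled, Raichel and Robson [HRR25] used the greedy permutation to obtain $O(n/\varepsilon^d)$ edges and $O(\varepsilon^{-d}\log\Psi)$ query time, for a walk with a fixed start. Here the *spread* $\Psi$ is the ratio of the largest to the smallest distance in $P$.

**The spread.** Giliberti, Har-Peled, Sauer and Vakilian [GHSV26] made the query time of this graph logarithmic in $n$, by adding an external data structure that supplies a good start vertex.

**Where to start.** Lu and Tao [LT25] require the walk to succeed from every vertex. They show that $\Omega(n\log\Psi)$ edges can then be necessary in doubling metrics. In $\mathbb{R}^d$ they achieve $O(n/\varepsilon^\lambda)$ edges, where $\lambda\ge d$ is the doubling dimension.

**The price of accuracy.** All these size bounds contain a factor of at least
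$$\Delta=\varepsilon^{-(d-1)/2}.$$
Data structures that are not restricted to greedy walks avoid this factor. For example, Arya, Malamatos and Mount [AMM02] achieve $O(n)$ space and $O(\log n+\Delta)$ query time.

| Edges | Query time | Ref | Remark |
|---|---|---|---|
| $O(n\varepsilon^{1-d}\log n)$ | $O(\varepsilon^{1-d}\log^3n)$ | [AM93] | Skip list |
| $O(n\Delta\log\Psi)$ | $O(\Delta\log\Psi\log n)$ | [Cla94] | Skip list |
| $O(n\varepsilon^{-d}\log\Psi)$ | $O(\varepsilon^{-d}\log^2\Psi)$ | [IX23] | Any start |
| $O(n\varepsilon^{-\lambda})$ | $O((\varepsilon^{-\lambda}+\varepsilon^{1-d}\log n)\log^2\Psi)$ | [LT25] | Any start |
| $O(n\varepsilon^{-d})$ | $O(\varepsilon^{-d}\log\Psi)$ | [HRR25] | Fixed start |
| $O(n\varepsilon^{-d})$ | Logarithmic in $n$ | [GHSV26] | External structure |
| $O(n)$ | $O(\log n+\Delta)$ | Theorem 3.5 | Fixed start |
| $\Theta(n\varepsilon^{1-d/2})$ | $O(\Delta\log^4n)$ | Theorems 4.7, 4.8 | Any start, $d\ge5$ |

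*Table 1.1: Previous and new bounds for ANN search by walking in a graph.*

### Our results

(I) **A NN graph with $O(n)$ edges.** From a fixed start, $O(n)$ edges give query time $O(\log n+\Delta)$, with no external structure. The size is optimal, since every point must be reachable. The walk of [HRR25] takes the first significantly better neighbor. Ours takes the best neighbor in a part of the adjacency list that is selected by the current distance to the query. The construction extends to doubling metrics.

(II) **The optimal size for an arbitrary start.** For $d\ge5$, the right number of edges is $\Theta(n/\varepsilon^{d/2-1})$. The upper bound holds for unmodified greedy routing, with query time $O(\Delta\log^4n)$. The factor $\Delta$ in this time is necessary.

The size in (II) is also tight for $d=2$, and is within a factor $O(\log^{1/3}(2/\varepsilon))$ of optimal for $d=4$. For $d=3$ a gap remains, between $n\varepsilon^{-1/2}$ and $n\varepsilon^{-2/3}\log^{1/3}(2/\varepsilon)$. We do not claim that the time in (I), or the $\log^4 n$ in (II), is optimal, and we do not study preprocessing time.

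**Paper organization.** Section 2 defines the walks and collects the tools. Section 3 proves (I), and Section 4 proves (II).

## 2. Preliminaries

Throughout, $n\ge 2$, the dimension $d\ge2$ is fixed, and hidden constants depend only on $d$. The closed ball of radius $r$ around $x$ is $B(x,r)$. "ANN" means $(1+\varepsilon)$-ANN.

### 2.1. Greedy routing

A *greedy walk* for $q$ is a directed path along which the distance to $q$ strictly decreases. We use two rules for producing one.

**Standard routing.** Evaluate the distance from $q$ to all out-neighbors of the current vertex. Move to the closest one, breaking ties by a fixed order, if it is an improvement. A graph is a *proximity graph* if, for every $q$, every vertex that is not an ANN has an out-neighbor closer to $q$. As in [LT25], *query time* $T$ means that, from every start, the routing is at an ANN after at most $T$ distance evaluations, and so it can be cut off there.

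**Sliced routing.** Each vertex divides the possible values of its distance to the query into intervals, called *slices*. Each slice has a *coarse* list and a *fine* list of out-neighbors. At a vertex $p$, with $R=\|q-p\|>0$, do the following.

(A) Find the slice of $p$ that contains $R$.

(B) If the closest point of the coarse list is within distance $R/2$ of $q$, move to it and repeat.

(C) Otherwise, move to the closest point of the fine list if it is an improvement, and stop.

This walk remembers only its current vertex and never reads coordinates. The query time includes step (A), and the size counts all list entries, with repetitions. Slicing edges by resolution also appears in [HRR25, Section 3.1].

### 2.2. Weighted nets

We use a net hierarchy [KL04, HM06] in which lighter points merge into heavier ones. Let $X\subseteq P$. When $2^j$ is below the closest-pair distance, set $N_j=X$ and give every point weight $1$.

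To get $N_j$ from $N_{j-1}$, scan $N_{j-1}$ by decreasing weight. Keep a point if it is at distance at least $2^j$ from all points kept so far. Otherwise, merge it into a kept point at distance less than $2^j$. After the scan, each kept point adds the weights merged into it to its own.

Following the merges maps each $p\in X$ to a point $\operatorname{rep}_j(p)\in N_j$. An integer $j$ is an *event* of $p$ if $\operatorname{rep}_j(p)\ne\operatorname{rep}_{j-1}(p)$. The *radius* of $p$ is $r_p=\sup\{2^j:p\in N_j\}$. Exactly one point, the *root*, has infinite radius. Distinct points satisfy $\|p-s\|\ge\min(r_p,r_s)$.

**Lemma 2.1.**

(a) *We have $\|p-\operatorname{rep}_j(p)\|<2^{j+1}$, and every point has at most $\log_2|X|$ events.*

(b) *For a constant $C$, there are $O(|X|)$ triples $(j,p,s)$ with distinct $p,s\in N_j$ and $\|p-s\|\le C2^j$.*

(c) *Of any two distinct points $p,s\in X$, one has an event $i$ with $\|p-s\|/4<2^i\le4\|p-s\|$.*

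*Proof.* (a) An event $i$ moves the representative by less than $2^i$ and at least doubles its weight.

(b) Charge the triple to the point of smaller radius, say $p$. Then $2^j\le r_p\le C2^j$, which leaves $O(1)$ choices of $j$. For each of them, packing leaves $O(1)$ choices of $s$.

(c) Let $2^j\le\|p-s\|<2^{j+1}$. By (a), the representatives of $p$ and $s$ in $N_{j-2}$ are distinct and less than $2^{j+2}$ apart. They cannot both belong to $N_{j+2}$, so $p$ or $s$ has an event in $[j-1,j+2]$. ∎

Fix a query $q$. The *scale* of a vertex $p\neq q$ is the integer $j$ with
$$2^{j+4}\le\|q-p\|<2^{j+5}.$$
Let $t$ be a nearest neighbor of $q$ in $X$, and let $\ell=\|q-t\|$. A move from a vertex of scale $j$ is a *descent* if $2^j>\ell$ and the move ends within distance $\|q-\operatorname{rep}_j(t)\|$ of $q$. This distance is less than $3\cdot 2^j$, so a descent lowers the scale.

**Lemma 2.2.** *A greedy walk on $X$ makes at most $1+\log_2|X|$ descents. Its vertices have at most five distinct scales $j$ with $2^j\le\ell$.*

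*Proof.* Consider a descent from scale $j$. If $t$ has no event up to $j$, the walk reaches distance $\ell$ and makes no further descent. Otherwise, let $e\le j$ be the last such event. The new distance is less than $\ell+2^{e+1}$. A later descent, from scale $j'$, therefore has $2^{j'+4}<2^{j'}+2^{e+1}$, so $j'<e$. Thus different descents have different events $e$.

The second claim follows from $2^j\le \ell<2^{j+5}$. ∎

### 2.3. Representatives for distant queries

The following sampling argument is due to Arya, Malamatos and Mount [AMM02]. We prove the form that we need.

**Lemma 2.3.** *For every point $c$ and $r>0$, there is a set $S(c,r)\subseteq P$ of size $O(\Delta)$ with the following property. If $\operatorname{dist}(q,P)\ge r$ and $q$ has a nearest neighbor in $B(c,64r)$, then $S(c,r)$ contains an ANN of $q$.*

*Proof.* Take the axis-parallel grid hyperplanes with spacing $r/(4\sqrt d)$. Only $O(1)$ of them meet $B(c,65r)$. Choose $O(\Delta)$ samples so that every point of these hyperplanes inside the ball is within $\eta=\sqrt\varepsilon\, r/2$ of a sample. Let $S(c,r)$ consist of one nearest neighbor of each sample.

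Let $t\in B(c,64r)$ be a nearest neighbor of $q$, and let $\ell=\|q-t\|\ge r$. The segment $tq$ meets a grid hyperplane at a point $x$ with $r/4\le\|x-t\|\le r/2$. Write $x=t+\mu(q-t)$, so that $r/(4\ell)\le\mu\le1/2$. Let $s$ be the point chosen for a sample within $\eta$ of $x$.

The function $f(z)=\|z-s\|^2-\|z-t\|^2$ is affine, has gradient of length $2\|s-t\|$, and is nonpositive at the sample. Hence
$$\mu f(q)+(1-\mu)\|s-t\|^2=f(x)\le2\eta\|s-t\|.$$
This gives $\mu f(q)\le2\eta^2$, so $f(q)\le2\varepsilon r\ell\le2\varepsilon\ell^2$. Thus $\|q-s\|\le(1+\varepsilon)\ell$. ∎

## 3. A NN graph via hubs

The walk stays on about $n/\Delta$ *hubs* until its last move. Each hub can afford $O(\Delta)$ edges on average.

### 3.1. Background: Quorum clustering

We use the clustering of Carmi et al. [CDHKS05]. Let $m=\lceil\Delta\rceil$. Among the remaining points, choose one whose $m$ nearest remaining points, itself included, lie in the smallest ball centered at it. Declare it a hub, remove these $m$ points as its *group*, and repeat. If fewer than $m$ points are left, they form a last group with an arbitrary hub.

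Let $Q$ be the set of the $\lceil n/m\rceil$ hubs. Let $\rho(s)$ be the distance from $s$ to the hub of its group.

**Observation 3.1.** *For a constant $C$, a ball of radius $Cr$ contains $O(m)$ points $s$ with $\rho(s)\ge r$.*

Indeed, suppose that a ball of radius $r/3$ contains $m$ such points. When the first of them is removed, a group of radius at most $2r/3$ is available, which is a contradiction. Now cover the large ball by $O(1)$ such small balls.

### 3.2. The graph construction

Build the nets $N_j$ for $X=Q$. Consider a hub $p$ and a scale $j$ with $p\in N_j$. The scale is *busy* for $p$ if some hub lies at distance in $[2^j,2^{j+7}]$ from $p$, and *quiet* otherwise. The slices of $p$ are as follows.

- Each busy scale $j$ is a slice. Its coarse list is $(N_j\setminus\{p\})\cap B(p,2^{j+6})$. Its fine list is
$$S(p,2^j)\ \cup\ \{s\in P\cap B(p,2^{j+6}):\rho(s)\ge2^j\}.$$

- Each maximal run $[a,b]$ of quiet scales is one slice, where $a=-\infty$ and $b=\infty$ are allowed. Its coarse list is empty. Its fine list is $S(p,2^a)\cup M$, where
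$$M=\{s\in P:2^{a+2}<\|s-p\|\le2^{b+6}\}.$$
The set $S(p,2^a)$ is omitted if $a=-\infty$.

The graph has an edge from $p$ to every other point in its lists.

**Answering ANN queries.** Run the sliced routing from the root. A coarse move from scale $j$ ends in $N_j$ and lowers the scale. So a current vertex of scale $j$ always belongs to $N_j$, and its slice exists. Moreover,

$$\text{every } s\in N_j\text{ with }\|q-s\|\le R/2\text{ is in the current coarse list.}\tag{3.1}$$

This holds because $2^{j+3}\le\|s-p\|\le2^{j+6}$, which also makes $j$ busy.

### 3.3. Analysis

**Lemma 3.2.** *Coarse lists have size $O(1)$, fine lists have size $O(m)$, and all lists together have size $O(n)$.*

*Proof.* Packing bounds the coarse lists. Lemma 2.3 and Observation 3.1 bound the fine lists of busy scales.

Consider a quiet run $[a,b]$, a point $s\in M$, and the hub $g$ of $s$. No hub is at distance in $[2^a,2^{b+7}]$ from $p$, so there are two cases.

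- If $\|g-p\|>2^{b+7}$, then $\rho(s)>2^{b+6}$. By Observation 3.1, there are $O(m)$ such points $s$.
- Otherwise $g$ is an *inner* hub, meaning that $\|g-p\|<2^a$, or that $g=p$ when $a=-\infty$. Any other inner hub $g'$ satisfies $\|g-g'\|<2\cdot2^a<\|g-s\|$. It was therefore removed before $g$, as otherwise it would belong to the group of $g$. So $g$ is the last inner hub, and all these points $s$ lie in one group.

Thus $|M|=O(m)$.

If $j$ is busy for $p$ because of a hub $s$, then $\operatorname{rep}_{j-2}(s)$ differs from $p$ and lies within $2^{j+8}$ of it. By Lemma 2.1(b), there are $O(|Q|)$ busy slices overall, and hence $O(|Q|)$ slices. Each has $O(\min(m,n))$ entries, for a total of $O(n)$. ∎

**Lemma 3.3.** *The routing returns an ANN.*

*Proof.* Suppose that step (B) fails at a vertex $p$ of scale $j$. Then $\operatorname{dist}(q,Q)\ge2^{j+2}$. Otherwise, the representative in $N_j$ of the nearest hub would be within $2^{j+3}\le R/2$ of $q$, contradicting (3.1).

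Let $t$ be a nearest neighbor of $q$ in $P$. Note that $\|t-p\|\le2R<2^{j+6}$.

Suppose that $j$ is busy. If $\|q-t\|\ge2^j$, then $S(p,2^j)$ contains an ANN. Otherwise $\rho(t)\ge2^{j+2}-2^j$, and $t$ itself is in the fine list.

Suppose that $j$ lies in a quiet run $[a,b]$ and $t\notin M$. If $a=-\infty$, then $t=p$. Otherwise $\|t-p\|\le2^{a+2}$ and $\|q-t\|\ge2^{a+4}-2^{a+2}\ge2^a$, so $S(p,2^a)$ contains an ANN. ∎

A plain binary search in step (A) would cost $O(\log^2n)$ overall, so we bias it. For ordered items of total weight $W$, there is a linear-size search tree in which an item of weight $\omega$ has depth $O(1+\log(W/\omega))$ [Meh75]. Each hub $p$ keeps its slices in such a tree. A quiet run has weight $1$. The weight of a busy scale $j$ is the number of hubs at distance in $[2^j,2^{j+7}]$ from $p$. A hub is counted in at most eight scales, so
$$W(p)=O(|Q\cap B(p,2^7r_p)|).$$

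**Lemma 3.4.** *The query time is $O(\log n+\Delta)$.*

*Proof.* Let $p_0,\dots,p_K$ be the root and the vertices reached by coarse moves. Let $R_k$ and $j_k$ be their distances to $q$ and their scales. By (3.1), each coarse move from a scale $j$ with $2^j>\operatorname{dist}(q,Q)$ is a descent. Every coarse move lowers the scale, so Lemma 2.2 gives $K=O(\log n)$. Steps (B) and (C) thus take $O(\log n+\Delta)$ time.

For step (A), let $\nu(r)=|Q\cap B(q,r)|$, and let $5\le k<K$. The slice found at $p_k$ has weight at least $\nu(R_k/2)\ge\nu(R_{k+1})\ge1$.

Also $p_k\notin N_{j_{k-2}}$, since otherwise, by (3.1), the walk would have preferred it to $p_{k-1}$. Hence $2^7r_{p_k}\le4R_{k-2}$, and
$$B(p_k,2^7r_{p_k})\subseteq B(q,5R_{k-2})\subseteq B(q,R_{k-5}).$$
The search at $p_k$ therefore takes $O\bigl(1+\log(\nu(R_{k-5})/\nu(R_{k+1}))\bigr)$ time. These terms telescope to $O(\log n)$. The at most six remaining searches take $O(\log n)$ time each. ∎

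**Theorem 3.5.** *For every set $P$ of $n$ points in $\mathbb{R}^d$ and every $\varepsilon\in(0,1)$, there is a directed graph on $P$ with $O(n)$ edges, stored in $O(n)$ space, in which sliced greedy routing from a fixed vertex returns a $(1+\varepsilon)$-ANN in $O(\log n+\varepsilon^{-(d-1)/2})$ time. The hidden constants depend only on $d$.*

**Remark 3.6.** Apart from Lemma 2.3, the proof uses only packing and covering. In a metric of doubling dimension $\lambda$, let $S(c,r)$ be a maximal $\varepsilon r$-separated subset of $P\cap B(c,64r)$, and let $m=(2/\varepsilon)^{O(\lambda)}$ bound its size. This gives $2^{O(\lambda)}n$ edges and query time $2^{O(\lambda)}\log n+(2/\varepsilon)^{O(\lambda)}$.

## 4. A proximity graph via thin Voronoi cells

Now every vertex must be able to make progress. We first show that $O(\Delta)$ out-edges suffice, whatever the spread. We then show that fewer suffice when the Voronoi cell is thin, and that most cells are thin. In this section the nets are built for $X=P$.

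### 4.1. Lemniscates instead of cones

Place a vertex $p$ at the origin. As in [Cla94], we linearize by inversion. For $s\ne p$, let $s^*=2s/\|s\|^2$. Then
$$\|q\|^2-\|q-s\|^2=(\langle q,s^*\rangle-1)\|s\|^2.\tag{4.1}$$
So $s$ is closer to $q$ than $p$ is exactly when $\langle q,s^*\rangle>1$.

Call a pair of vectors $(x,y)$ *robust* if
$$\langle x,y\rangle\ge\sqrt{1+\varepsilon\|x\|^2\|y\|^2/8}.$$
If $\|q-s\|\le(1-\varepsilon/4)\|q\|$, then (4.1) gives $\langle q,s^*\rangle\ge1+\varepsilon\|q\|^2\|s^*\|^2/16$, so $(q,s^*)$ is robust.

Let $Y$ be a finite set of nonzero vectors, and let $u$ be a unit vector. Among the $y\in Y$ with $\angle(u,y)<\pi/4$, let $y_u$ maximize
$$\|y\|^2\cos\bigl(2\angle(u,y)\bigr).$$
Before inversion, this is the first point hit by a growing lobe of a lemniscate with axis $u$. The next lemma shows that the error of this rule is quadratic in the error of $u$, as in Dudley's approximation of convex bodies [Dud74].

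**Lemma 4.1.** *Let $\eta>0$, and suppose that $y\in Y$ and $\langle x,y\rangle\ge\sqrt{1+9\eta^2\|x\|^2\|y\|^2}$. Let $u$ be a unit vector within distance $\eta$ of the unit vector $u_0$ that bisects the angle between $x$ and $y$. Then $y_u$ exists, and*
$$\langle x,y_u\rangle\ge1+\eta^3\|x\|\|y_u\|/18.$$

*Proof.* Let $\alpha=\cos\angle(x,y)$. The hypothesis gives $\alpha>3\eta$, and so $\eta<1/3$. Write the directions of $x$ and $y$ as $c_1u_0\pm c_2v$, where $v\perp u_0$ is a unit vector, $c_1\ge c_2\ge0$, and $2c_1^2=1+\alpha$.

Let $\kappa=\langle u,u_0\rangle\ge\sqrt{1-\eta^2}$ and $\xi=\langle u,v\rangle\in[-\eta,\eta]$. The angles $a=\angle(u,x)$ and $b=\angle(u,y)$ have cosines $c_1\kappa\pm c_2\xi>0$. Hence $\cos2a$ and $\cos2b$ equal $A\pm A'$, where
$$A=2c_1^2\kappa^2+2c_2^2\xi^2-1\ge\alpha-2\eta^2,\qquad |A'|=4c_1c_2\kappa|\xi|\le2\eta.$$
Both values are at least $\eta/3$, so $a,b<\pi/4$ and $y_u$ exists. Also, $\cos2a\cos2b\ge\alpha^2-8\eta^2$.

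Let $b'=\angle(u,y_u)<\pi/4$ and $z=\langle x,y_u\rangle$. Then $z\ge\|x\|\|y_u\|\cos(a+b')>0$. The identity $\cos^2(a+b')=\cos2a\cos2b'+\sin^2(a-b')$ and the choice of $y_u$ give
$$z^2\ge\|x\|^2\|y\|^2\cos2a\cos2b\ge1+\eta^2\|x\|^2\|y\|^2\ge1+\eta^2.$$
Thus $z-1\ge z\eta^2/3$. Finally, $\cos(a+b')\ge\cos(a+\pi/4)\ge\frac12\cos2a\ge\eta/6$, so $z\ge\eta\|x\|\|y_u\|/6$. ∎

Set $\gamma=(\sqrt\varepsilon/9)^3/18$.

**Corollary 4.2.** *For every $p\in P$ and $T\subseteq P\setminus\{p\}$, there is a set $L(p,T)\subseteq T$ of size $O(\Delta)$ with the following property. If some $t\in T$ has $\|q-t\|\le(1-\varepsilon/4)\|q-p\|$, then some $s\in L(p,T)$ has*
$$\|q-p\|-\|q-s\|\ge\gamma\|p-s\|.$$

*Proof.* Let $Y=\{s^*:s\in T\}$ and $\eta=\sqrt\varepsilon/9$. Keep the points corresponding to $y_u$, for $u$ in an $\eta$-cover of the unit sphere of size $O(\Delta)$. Lemma 4.1 and (4.1) yield a kept point $s$ with $\|q\|^2-\|q-s\|^2\ge2\gamma\|q\|\|s\|$. Divide by $\|q\|+\|q-s\|\le2\|q\|$. ∎

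### 4.2. Queries in a thin cone

The next bound is in the spirit of area-sensitive polytope approximation [AFM12], but it handles all scales at once.

**Lemma 4.3.** *Let $d\ge3$ and $1\ge w_1\ge\dots\ge w_d>0$. Let $Z=\{x\neq0:|x_i|\le w_i\|x\|\text{ for all }i\}$. Every finite set $Y$ of nonzero vectors has a subset $Y_0$ of size*
$$O\bigl(\varepsilon^{-(d-2)/2}+\Delta\sqrt{w_1\cdots w_d}\bigr)$$
*with the following property. If $x\in Z$, $y\in Y$ and $(x,y)$ is robust, then $\langle x,y_0\rangle>1$ for some $y_0\in Y_0$.*

*Proof.* We may assume that $Z\ne\emptyset$, so $w_1\ge1/\sqrt d$. The *class* of $y$ is the power of two $\beta\le1$ with
$$\beta/2<\max_i w_i|y_i|/\|y\|\le\beta.$$
Fix a class $\beta$, let $\mu_i=\min(w_i,\beta)$, and change coordinates by
$$x_i'=x_i\sqrt{\mu_i}/w_i,\qquad y_i'=y_iw_i/\sqrt{\mu_i}.$$
This preserves $\langle x,y\rangle$. For $x\in Z$ and $y$ of class $\beta$,
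$$|x_i'|\le\sqrt{\mu_i}\,\|x\|\qquad\text{and}\qquad|y_i'|\le\sqrt{\mu_i}\,\|y\|.$$
In particular, $\|x'\|\|y'\|\le d\beta\|x\|\|y\|$. If $(x,y)$ is robust, then $(x',y')$ satisfies the hypothesis of Lemma 4.1 with $\eta=\sqrt\varepsilon/(9d\beta)$. That hypothesis forces $\eta<1/3$, so only $O(\log(2/\varepsilon))$ classes matter.

We next locate the bisector of $x'$ and $y'$. Some coordinate has $|x_i|\ge\|x\|/\sqrt d$. For this coordinate $w_i\ge1/\sqrt d$, so $\mu_i\ge\beta/\sqrt d$, and hence $\|x'\|=\Omega(\sqrt\beta\,\|x\|)$. The coordinate that determines the class gives $\|y'\|\ge\sqrt\beta\,\|y\|/2$. The angle between $x'$ and $y'$ is acute. Therefore their unit bisector satisfies $|u_i|\le a_i$ for all $i$, where $a_i=C\sqrt{\mu_i/\beta}$ and $C$ is a constant.

Consider the unit vectors in this box whose largest coordinate, in absolute value, is the $k$th. They lie on two Lipschitz graphs over the other coordinates. If there are any, then $a_k\ge1/\sqrt d$, so $a_1=O(a_k)$. A grid thus gives an $\eta$-cover of all unit vectors in the box, of size
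$$O\Bigl(\prod_{i=2}^d(1+a_i/\eta)\Bigr)=O\Bigl(\prod_{i=2}^d\bigl(1+\sqrt{\beta w_i/\varepsilon}\bigr)\Bigr)=O\Bigl(1+\sqrt\beta\,\bigl(\varepsilon^{-(d-2)/2}+\Delta\sqrt{w_2\cdots w_d}\bigr)\Bigr).$$

For each $u$ in the cover, apply the lemniscate rule to the transformed set, and put the preimage of the selected vector in $Y_0$. By Lemma 4.1, this serves all robust pairs of class $\beta$. Sum over the classes, using $\sum\sqrt\beta=O(1)$ and $\log(2/\varepsilon)=O(\varepsilon^{-(d-2)/2})$. ∎

### 4.3. The graph construction

Assume that $d\ge3$, and let
$$k=\Bigl\lceil2\cdot3^d\bigl(\Delta^2\log_2(2/\varepsilon)\bigr)^{1/3}\Bigr\rceil.$$
A point $s\ne p$ is a *candidate* of $p$ if $\|p-s\|\le32r_s/\varepsilon$. This is the analogue of the friend lists of [HRR25].

If $p$ has at most $k$ candidates, connect it to all of them. Otherwise $p$ is *heavy*. In that case, let $2R_p$ be the distance to its $k$th nearest candidate. With $V_p$ denoting the Voronoi cell of $p$, define
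$$v_p(r)=\frac{\operatorname{vol}\bigl(V_p\cap(p+[-r,r]^d)\bigr)}{r^d}\qquad\text{and}\qquad v_p=v_p(R_p).$$
Since $V_p$ is convex and contains $p$, the function $v_p(r)$ is nonincreasing.

Place a heavy point $p$ at the origin, and let $\Pi=V_p\cap[-R_p,R_p]^d$. We enclose $\Pi$ in a box, as in [BH01]. For $i=1,\dots,d$, let $z_i\in\Pi$ be farthest from the span of $z_1,\dots,z_{i-1}$, and let $b_i$ be its distance from that span. Then $b_1\ge\dots\ge b_d>0$. In the Gram–Schmidt frame of these points, $\Pi$ satisfies $|x_i|\le b_i$. The simplex with vertices $0,z_1,\dots,z_d$ lies in $\Pi$, so $\prod_i b_i\le d!\operatorname{vol}(\Pi)$. Setting $w_i=\min(1,b_i/R_p)$, we get $\prod_iw_i\le d!\,v_p$.

A heavy point $p$ receives three kinds of out-edges.

(i) Edges to its $k$ nearest candidates.

(ii) Edges that certify the box. Each of the $2d$ linear programs that maximize $\pm x_i$ over $\Pi$ has its optimum determined by at most $d$ constraints. Connect $p$ to the points whose bisectors are among these constraints.

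(iii) Edges to the points selected by Lemma 4.3, for these $w_i$ and $Y=\{s^*:s\in P\setminus\{p\}\}$.

### 4.4. Analysis

**Lemma 4.4.** *The sum of $v_p$ over all heavy points is $O(n\log(2/\varepsilon)/k)$.*

*Proof.* Among the $k$ nearest candidates of $p$, those of radius at least $2R_p$ are $2R_p$-separated and lie in $B(p,2R_p)$. There are at most $3^d\le k/2$ of them. Charge $v_p$ to each of the others.

Fix a point $s$. If $p$ charges $s$, let $r=2^ir_s$, where $i\ge0$ is the least integer with $2^ir_s\ge\|p-s\|$. Then $2^i\le64/\varepsilon$ and $r\le4R_p$, so $v_p\le v_p(r/4)$.

For a fixed $i$, the sets $V_p\cap(p+[-r/4,r/4]^d)$ have disjoint interiors and lie in $s+[-2r,2r]^d$. The charges with this $i$ therefore sum to at most $16^d$. So $s$ receives $O(\log(2/\varepsilon))$ in total, while each heavy point $p$ distributes at least $kv_p/2$. ∎

**Lemma 4.5.** *The set $P$ has a proximity graph $G_0$ with maximum out-degree $O(\Delta)$. It has $O(n)$ edges if $d=2$, and $O(n(\varepsilon^{-(d-2)/2}+k))$ edges if $d\ge3$.*

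*Proof.* Let $d\ge3$, and use the graph above. Suppose that $p$ is not an ANN of $q$. Let $R=\|q-p\|$, and let $t$ be a nearest neighbor of $q$, so that $\|q-t\|<(1-\varepsilon/2)R$.

Choose $j$ with $2^{j+1}\le\varepsilon R/4<2^{j+2}$, and let $s=\operatorname{rep}_j(t)$. Then $\|q-s\|\le(1-\varepsilon/4)R$ and $\|p-s\|<2R<32r_s/\varepsilon$. So $s$ is a candidate of $p$. If $p$ is not heavy, or if $R\le R_p$, then $s$ is an out-neighbor of $p$.

Otherwise, place $p$ at the origin, and suppose that no edge of type (ii) is an improvement. Then $q$ satisfies all the selected bisector constraints. By convexity so does $R_p\,q/\|q\|$, which also lies in $[-R_p,R_p]^d$. This point is thus in the box, so $|q_i|\le w_i\|q\|$ for all $i$. Since $(q,s^*)$ is robust, an edge of type (iii) is an improvement.

A heavy point has out-degree $O(k+\varepsilon^{-(d-2)/2}+\Delta\sqrt{v_p})$. This is $O(\Delta)$, as $v_p\le2^d$. By Cauchy–Schwarz and Lemma 4.4,
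$$\Delta\sum_p\sqrt{v_p}=O\Bigl(\Delta n\sqrt{\log(2/\varepsilon)/k}\Bigr)=O(nk).$$

For $d=2$, join in both directions every two points whose Voronoi cells share an edge. This is a proximity graph, and by planarity it has $O(n)$ edges. Whenever $L(p,P\setminus\{p\})$ is smaller than the out-neighborhood of $p$, use it instead. Corollary 4.2 shows that the result is still a proximity graph. ∎

### 4.5. Improving the query time

Following an idea of Lu and Tao [LT25], we give extra edges to a random subset of the vertices. In their construction the number of extra edges depends on the spread. Events let us avoid this.

If $n^2\le\Delta$, then every walk takes $O(\Delta)$ time. So we may assume that $\log(2/\varepsilon)=O(\log n)$. Let $\delta_1<\delta_2<\cdots$ be the at most $n^2$ distinct pairwise distances in $P$. To *upgrade* a vertex $p$, add the following out-edges for each event $i$ of $p$.

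(a) For each $j$ with $2^{i-7}\le2^j\le2^{i+2}/(\gamma\varepsilon)$, add edges to $N_j\cap B(p,2^{j+6})$ and to $S(p,2^j)$.

(b) Let $a\ge1$ be the number of distances $\delta_h\le2^{i+2}$. For each $c\in\{0,1,2,4,8,\dots\}$ such that $\delta_{a+c}$ exists, add edges to $L(p,T)$, where $T=\{s\in P:\|s-p\|>\delta_{a+c}/\gamma\}$.

An upgrade adds $O(\Delta\log^2n)$ edges.

**Lemma 4.6.** *Whichever vertices of $G_0$ are upgraded, standard routing visits $O(\log^2n)$ upgraded vertices before it reaches an ANN.*

*Proof.* Let $t$ be a nearest neighbor of $q$, and let $\ell=\|q-t\|$. A *stop* is a visited upgraded vertex that is not an ANN. A stop of scale $j$ is *informed* if it received the edges (a) for this $j$.

Consider the move from an informed stop. If $\ell\ge2^j$, it reaches an ANN by Lemma 2.3. Otherwise $\operatorname{rep}_j(t)$ is an out-neighbor, and the move is a descent. In both cases, this stop is the last of its scale.

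*The stops have $O(\log n)$ distinct scales.* At most five scales have $2^j\le\ell$. A stop $p$ of any other scale $j$ satisfies $15\cdot2^j<\|p-t\|<33\cdot2^j$. By Lemma 2.1(c), $p$ or $t$ has an event in $[j+2,j+7]$. The point $t$ has such an event for only $O(\log n)$ values of $j$. If $p$ has one, then $p$ is informed and makes a descent. By Lemma 2.2, this happens $O(\log n)$ times.

*Each scale has $O(\log n)$ stops.* Let $p_1,p_2,\dots$ be the stops of scale $j$. For $h\ge2$, let $\delta_{I_h}$ be the diameter of $\{p_1,\dots,p_h\}$. Let $b$ be the number of distinct pairwise distances that are at most $\gamma\varepsilon2^j$.

Suppose that $p_{h+1}$ exists. By Lemma 2.1(c), some $p\in\{p_1,\dots,p_h\}$ has an event $i$ with $\delta_{I_h}/4<2^i\le4\delta_{I_h}$. Since $\delta_{I_h}<2^{j+6}$, we have $i\le j+7$. As $p$ is not informed, it follows that $2^{i+2}<\gamma\varepsilon2^j$. The index $a$ defined in (b) for this event therefore satisfies $I_h\le a\le b$.

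Take the largest $c$ in (b) with $a+c\le b$. Since $p$ is not an ANN, $\ell<(1-\varepsilon/2)\|q-p\|$. Hence
$$\|p-t\|>\varepsilon\|q-p\|/2>\delta_b/\gamma,$$
so $t$ belongs to the corresponding set $T$. By Corollary 4.2, the move from $p$ reduces the distance to $q$ by more than $\delta_{a+c}$. Thus $\|p-p_{h+1}\|>\delta_{a+c}$, and
$$b+1-I_{h+1}\le b-a-c\le(b-a)/2\le(b+1-I_h)/2.$$
The quantity $b+1-I_h$ is at most $n^2$, and it is at least $1$ whenever $p_{h+1}$ exists. So there are $O(\log n)$ stops of scale $j$. ∎

**Theorem 4.7.** *Every set of $n$ points in $\mathbb{R}^d$ has a proximity graph on which standard greedy routing, from any start, has query time $O(\varepsilon^{-(d-1)/2}\log^4n)$. The graph has $O(n)$ edges for $d=2$, and*
$$O\Bigl(n\bigl(\varepsilon^{-(d-2)/2}+\varepsilon^{-(d-1)/3}\log^{1/3}(2/\varepsilon)\bigr)\Bigr)$$
*edges for $d\ge3$. For $d\ge5$ this is $O(n/\varepsilon^{d/2-1})$.*

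*Proof.* Let $D=O(\Delta\log^2n)$ bound both the out-degrees of $G_0$ and the size of an upgrade. Let $H=O(\log^2n)$ be the bound of Lemma 4.6. Upgrade each vertex $p$ independently with probability $\pi_p=\deg_{G_0}(p)/D$, and let $\chi_p$ indicate this upgrade. By Markov's inequality, with probability at least $1/2$ the number of edges at most triples.

Given the upgrades, the walk is determined by its start and by the order of $P$ by distance from $q$, including ties. There are $O(n^{2d+1})$ such choices, since the order is constant on each face of the arrangement of bisectors.

Fix one choice, and reveal $\chi_p$ when the walk arrives at $p$. No vertex is visited twice, and $\mathbb{E}[e^{-\chi_p}]\le e^{-\pi_p/2}$. So $\prod e^{\pi_p/2-\chi_p}$, taken along the walk, is a nonnegative supermartingale. The probability that some prefix has $\sum\chi_p\le H$ and $\sum\pi_p\ge2H+2C\ln n$ is thus at most $n^{-C}$.

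For a large enough constant $C$, a union bound gives a choice of upgrades with the stated size and with no such prefix for any walk. By Lemma 4.6, the routing then evaluates at most
$$D(2H+2C\ln n)+DH=O(\Delta\log^4n)$$
distances before it reaches an ANN. ∎

### 4.6. A matching lower bound

**Theorem 4.8.** *Let $\varepsilon\le1/4$. There is a set of $n$ points in $\mathbb{R}^d$ for which every proximity graph has $\Omega\bigl(n\min(n,\varepsilon^{-(d-2)/2})\bigr)$ edges. There is also a set of $n$ points for which standard routing on any proximity graph has query time $\Omega(\min(n,\Delta))$.*

*Proof.* Let $T$ be a set of unit vectors in the hyperplane $x_d=0$, with pairwise distances greater than $2\sqrt\varepsilon$. We can take $|T|\le n/2$ and $|T|=\Omega(\min(n,\varepsilon^{-(d-2)/2}))$. Let $A$ consist of $n-|T|$ points on the $x_d$-axis, within distance $\sqrt\varepsilon/2$ of the origin. Let $P=A\cup T$.

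Fix $a\in A$ and $t\in T$. Let $\tau=1/2+\varepsilon$ and $q=a+\tau t$. Then $\|q-a\|=\tau$, and all other points of $A$ are farther from $q$. For $t'\in T$,
$$\|q-t'\|^2=\tau^2-2\varepsilon+\|a\|^2+\tau\|t-t'\|^2.$$
This exceeds $\tau^2$ for $t'\ne t$, and is at most $\tau^2-7\varepsilon/4$ for $t'=t$. Since $(2\varepsilon+\varepsilon^2)\tau^2<7\varepsilon/4$, the point $a$ is not an ANN of $q$. The only closer point is $t$, so the edge $a\to t$ must be present. This forces $|A||T|$ edges.

For the second claim, let $A$ be the origin alone. Choose $\Omega(\min(n,\Delta))$ points for $T$ on the whole unit sphere, with the same separation, and place any remaining points far away. The same calculation forces an edge from the origin to every point of $T$. Standard routing started at the origin evaluates all of them before its first move. ∎
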